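\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\title{Homological vanishing for braided vector spaces: a short proof by minimal resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ma recently showed that if the homology $H_i(B_n,V^{\otimes n})$ of a braided vector space $V$ vanishes in a finite staircase, then it vanishes below an explicit line for all $n$. We give a short proof of this theorem with exactly the same range of vanishing. We show that the first $n$ at which the diagonal $i=n-p$ carries homology is a superadditive function of $p$. This comes from computing one $\Tor$ group over the quantum shuffle algebra in two ways, and it needs no filtration or spectral sequence.
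\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Since the work of Ellenberg-Venkatesh-Westerland \cite{EVW16}, the homology of braid groups has been a basic tool for estimating arithmetic sums over $\F_q[t]$. The coefficients are typically the tensor powers of a braided vector space $V$. One hopes that $H_i(B_n,V^{\otimes n})$ \textit{vanishes with slope} $s>0$, meaning that it is zero for $i\le sn+c$ with $c$ a constant, as this gives a power saving in the sum when $q$ is large.

Ellenberg-Shusterman \cite[Theorem 1.1.1]{ES26} obtained such a slope from the eventual vanishing of $H_0$. Ma \cite{Ma26a} then showed how to make use of higher homology as well, so that a finite computation can certify a slope as close as one likes to the best one, and applied this to Gauss sums and to character sums over $G$-extensions. In this paper, we give a simpler proof of Ma's vanishing theorem.

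\subsection{Main theorem} Let $V$ be a braided vector space over a field $k$; the setting of \cite{Ma26a} is $k=\C$. We consider braid groups $B_n$ with $n\ge 1$, and homology in negative degrees is zero.

\begin{definition}
For integers $N\ge 2$ and $I\ge 0$, the \textit{$(N,I)$ staircase} is the set of pairs $(n,i)$ with $n\le N$ and $i\le I+n-N$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{Ma26a}}]\label{thm: main}
Assume that $H_i(B_n,V^{\otimes n})=0$ throughout the $(N,I)$ staircase. Given any $n$, write $n+1=a(N+1)+b$ with $0\le b\le N$. Then $H_i(B_n,V^{\otimes n})=0$ whenever
\begin{equation}\label{eqn: range}
i\le a(I+1)+\max(I+b-N,\,0)-1.
\end{equation}
In particular, the homology vanishes with slope $\frac{I+1}{N+1}$.
\end{theorem}

Our approach is to read the table of homology groups along its diagonals. For $p\ge 1$, let
$$t_p=\min\{n\ge 1\colon H_{n-p}(B_n,V^{\otimes n})\neq 0\},$$
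with $t_p=\infty$ if there is no such $n$. We will deduce Theorem \ref{thm: main} from the following inequality.

\begin{theorem}\label{thm: superadditive}
For every braided vector space and all $p,q\ge 1$, we have $t_{p+q}\ge t_p+t_q$.
\end{theorem}

For example, take $(N,I)=(4,1)$. The top edge of the staircase consists of $(3,0)$ and $(4,1)$, and vanishing there says that $t_3\ge 5$. Together with $t_1\ge 1$, superadditivity bounds $t_1,t_2,t_3,\ldots$ from below by
$$1,\ 2,\quad 5,\ 6,\ 7,\quad 10,\ 11,\ 12,\quad 15,\ \ldots,$$
and this is precisely the range \eqref{eqn: range}.

We prove both theorems in Section \ref{sec: proof}. By a theorem of Ellenberg-Tran-Westerland and Kapranov-Schechtman, the $p$-th diagonal is dual to $T_p=\Tor_p^A(k,k)$ for a connected graded algebra $A$. The key point is that, for any such algebra, $T_{p+q}$ is a subquotient of $T_p\otimes A\otimes T_q$.

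\subsection{Comparison with earlier work}
The proof in \cite[Section 3]{Ma26a} starts from the same translation to $\Tor$, and then works inside the bar-complex. It cuts $\{0,\ldots,n\}$ into blocks of size $N+1$, filters the bar-complex by a length statistic on ordered partitions, splits each graded piece into tensor products involving smaller bar-complexes, and concludes by the K\"unneth formula and a spectral sequence. The sequel \cite{Ma26b}, which extends the theorem from vanishing to stability, iterates a filtration with only two blocks. There too, one has to construct the filtration, identify its graded pieces as tensor products, and estimate their homology. Here these steps are replaced by the four-sentence proof of Proposition \ref{prop: subquotient}. We do not reprove the stability results of \cite{Ma26b}.

The tools we use in their place are classical: minimal resolutions, dimension shifting, and the fact that $\Tor$ can be computed from either argument. The bound on $\Tor_p^A(k,M)$ by $T_p\otimes M$ used below is the graded form of the familiar inequality $\beta_p(M)\le \beta_p(k)\operatorname{length}(M)$ between Betti numbers over a local ring. The closest algebraic result that we know of is due to Berger-Marconnet \cite[Section 2]{BM06}. For an algebra generated in degree $1$ with relations in degrees $\ge m$, they show by induction along the minimal resolution that $T_{2j}$ lives in degrees $\ge jm$ and $T_{2j+1}$ in degrees $\ge jm+1$. This is the analogue, for those algebras, of the case $I=N-2$ of Theorem \ref{thm: main}. Related degree estimates are obtained from Gr\"obner bases in \cite{MSV17}. Proposition \ref{prop: subquotient} may well be known to algebraists; our contribution is to observe that it gives Ma's theorem in full.

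\section{Preliminaries}\label{sec: preliminaries}
All gradings are by non-negative integers, all maps of graded objects preserve degree, and unmarked tensor products are over $k$. A graded associative algebra $A$ is \textit{connected} if $A_0=k$. In that case we write $A_+=\bigoplus_{n>0}A_n$, regard $k=A/A_+$ as both a left and a right module, and set
$$T_p=\Tor_p^A(k,k).$$
This is a graded vector space, and we denote its degree $n$ part by $T_{p,n}$.

\subsection{Braided vector spaces and shuffle algebras}
A \textit{braided vector space} is a finite-dimensional vector space $V$ with an automorphism $R$ of $V\otimes V$ such that $R\otimes 1$ and $1\otimes R$ satisfy the braid relation on $V^{\otimes 3}$. The $j$-th generator of $B_n$ then acts on $V^{\otimes n}$ by applying $R$ to the factors $j$ and $j+1$.

The \textit{quantum shuffle algebra} $\mathfrak A(V)$ is the connected graded algebra $\bigoplus_{n\ge 0}V^{\otimes n}$ in which the product of $v\in V^{\otimes l}$ and $w\in V^{\otimes m}$ is $\sum_\sigma \tilde\sigma(v\otimes w)$. Here $\sigma$ runs over the $(l,m)$-shuffles, and $\tilde\sigma\in B_{l+m}$ is the positive braid given by a reduced word for $\sigma$. Let $V^*_{-1}$ be the dual of $V$, equipped with the dual braiding multiplied by $-1$.

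\begin{theorem}[{\cite[Theorem 1.3]{ETW17}, \cite[Corollary 3.3.4]{KS20}}]\label{thm: ETW}
Let $A=\mathfrak A(V^*_{-1})$. For $n\ge 1$ and $0\le i\le n$, there is an isomorphism
$$H_i(B_n,V^{\otimes n})\cong \Ext_A^{n-i,n}(k,k)\cong (T_{n-i,n})^*.$$
\end{theorem}

This identification, which comes from the Fox-Neuwirth cell structure on configuration space, is the only fact about braid groups that we quote. From now on, all we need to know about $A$ is that it is a connected graded algebra.

\subsection{Minimal resolutions}
Recall that $\Tor^A_p(L,M)$ can be computed from a graded free resolution of either the right module $L$ or the left module $M$, with the same graded vector space as the result \cite[Theorem 2.7.2]{Wei94}. The next lemma is also standard, and we include its proof for completeness.

\begin{lemma}\label{lem: minimal}
Let $A$ be a connected graded algebra.
\begin{enumerate}[(a)]
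\item The left module $k$ has a graded free resolution $\cdots\to A\otimes T_1\to A\otimes T_0$ whose differentials become zero after applying $k\otimes_A-$.
\item The right module $k$ has a graded free resolution $\cdots\to T_1\otimes A\to T_0\otimes A$.
\item The space $T_p$ lives in degrees $\ge p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a graded left module $M$, choose a graded subspace $W$ with $M=W\oplus A_+M$. The action map $A\otimes W\to M$ is onto by induction on degree, and its kernel lies in $A_+\otimes W$ because $W\cap A_+M=0$. Apply this to $k$, then to the kernel, and so on. We obtain a free resolution $A\otimes W_\bullet$ of $k$ whose differentials are induced by inclusions $W_{p+1}\subseteq A_+\otimes W_p$. Hence $k\otimes_A-$ kills the differentials, so $W_p\cong T_p$. This proves (a), and the same inclusions give (c) by induction. For (b), repeat the construction with right modules.
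\end{proof}

\section{Proof of main theorem}\label{sec: proof}
The idea is to cut the left resolution of $k$ at some stage. What remains is a resolution of a module $M$, and we then use the right resolution of $k$ to compute $\Tor^A(k,M)$ a second time.

\subsection{A simple example}
For comparison with \cite[Section 3.1]{Ma26a}, we first treat the case $(N,I)=(2,0)$ and $n=5$; the general proof does not depend on it. By Theorem \ref{thm: ETW}, we are given that $T_{2,2}=0$ and we want to show that $T_{4,5}=T_{5,5}=0$.

The assumption and Lemma \ref{lem: minimal}(c) put both $T_2$ and $T_3$ in degrees $\ge 3$. The cokernel $M$ of $A\otimes T_3\to A\otimes T_2$ therefore also lives in degrees $\ge 3$. The left resolution gives $T_4\cong\Tor_2^A(k,M)$ and $T_5\cong \Tor_3^A(k,M)$, while the right resolution shows that these are subquotients of $T_2\otimes M$ and $T_3\otimes M$. So $T_4$ and $T_5$ live in degrees $\ge 6$, as required.

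\subsection{Superadditivity}
The general case is no harder.

\begin{proposition}\label{prop: subquotient}
Let $A$ be a connected graded algebra and $p,q\ge 1$. As a graded vector space, $T_{p+q}$ is isomorphic to a subquotient of $T_p\otimes A\otimes T_q$.
\end{proposition}
\begin{proof}
Let $M$ be the cokernel of the differential $A\otimes T_{q+1}\to A\otimes T_q$ in Lemma \ref{lem: minimal}(a). Then $\cdots\to A\otimes T_{q+1}\to A\otimes T_q$ is a free resolution of $M$ whose differentials are killed by $k\otimes_A-$, so
$$\Tor_p^A(k,M)\cong T_{p+q}.$$
Computing the same group from the resolution of $k$ in Lemma \ref{lem: minimal}(b), we see that it is a subquotient of
$$(T_p\otimes A)\otimes_A M=T_p\otimes M.$$
Since $M$ is a quotient of $A\otimes T_q$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: superadditive}]
Take $A=\mathfrak A(V^*_{-1})$. By Theorem \ref{thm: ETW} and Lemma \ref{lem: minimal}(c), $t_p$ is the lowest degree in which $T_p$ is nonzero, or $\infty$ if $T_p=0$. The space $T_p\otimes A\otimes T_q$ is zero in degrees below $t_p+t_q$, and hence so is its subquotient $T_{p+q}$.
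\end{proof}

\subsection{Finishing the proof}
It remains to rewrite the range \eqref{eqn: range} in terms of diagonals.

\begin{proof}[Proof of Theorem \ref{thm: main}]
We may assume that $V\neq 0$. Put $d=N-I$. As $H_0(B_1,V)=V$, the pair $(1,0)$ lies outside the staircase, so $d\ge 2$. The pairs $(m,m-d)$ with $m\le N$ lie inside it, so $t_d\ge N+1$. We also have $t_1\ge 1$. Writing an integer $p\ge 1$ as a sum of $j$ copies of $d$ and $p-jd$ copies of $1$, we get from Theorem \ref{thm: superadditive} that
\begin{equation}\label{eqn: t_p bound}
t_p\ge j(N+1)+(p-jd)\qquad\text{whenever } 0\le jd\le p.
\end{equation}

Now let $(n,i)$ satisfy \eqref{eqn: range} and put $p=n-i$. Since $n+1=a(N+1)+b$, that inequality reads
$$p\ge ad+b-\max(b-d,0)=ad+\min(b,d),$$
and in particular $p\ge 1$. If $b\le d$, then \eqref{eqn: t_p bound} with $j=a$ gives $t_p\ge a(N+1)+b>n$. If $b>d$, then \eqref{eqn: t_p bound} with $j=a+1$ gives $t_p\ge (a+1)(N+1)>n$. In both cases $H_i(B_n,V^{\otimes n})=0$ by the definition of $t_p$. Finally, the right side of \eqref{eqn: range} is at least $\frac{I+1}{N+1}(n-N)-1$, which gives the slope.
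\end{proof}

We remark that Proposition \ref{prop: subquotient} also bounds the groups that do not vanish. Let $h_p(z)=\sum_{n\ge 1}\dim H_{n-p}(B_n,V^{\otimes n})z^n$. Taking dimensions in the proposition gives the coefficientwise inequality
$$h_{p+q}(z)\le \frac{h_p(z)\,h_q(z)}{1-z\dim V}\qquad (p,q\ge 1),$$
and Theorem \ref{thm: superadditive} compares the orders of vanishing of the two sides at $z=0$.

\begin{thebibliography}{EVW16}

\bibitem[BM06]{BM06}
R.~Berger and N.~Marconnet, \emph{Koszul and Gorenstein properties for homogeneous algebras}, Algebr. Represent. Theory \textbf{9} (2006), 67--97. arXiv:math/0310070.

\bibitem[ES26]{ES26}
J.~Ellenberg and M.~Shusterman, \emph{Averages of arithmetic functions over conductors of function fields}, 2026. arXiv:2601.01242.

\bibitem[ETW17]{ETW17}
J.~Ellenberg, T.~Tran and C.~Westerland, \emph{Fox-Neuwirth-Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, 2017. arXiv:1701.04541.

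\bibitem[EVW16]{EVW16}
J.~Ellenberg, A.~Venkatesh and C.~Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen-Lenstra conjecture over function fields}, Ann. of Math. \textbf{183} (2016), 729--786.

\bibitem[KS20]{KS20}
M.~Kapranov and V.~Schechtman, \emph{Shuffle algebras and perverse sheaves}, Pure Appl. Math. Q. \textbf{16} (2020), 573--657.

\bibitem[Ma26a]{Ma26a}
Z.~Y.~Ma, \emph{Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\F_q[t]$}, 2026. arXiv:2606.26440.

\bibitem[Ma26b]{Ma26b}
Z.~Y.~Ma, \emph{Optimal homological stability: bounding secondary terms of Cohen-Lenstra moments and $S_d$-fields over $\F_q[t]$}, 2026. arXiv:2611.23721.

\bibitem[MSV17]{MSV17}
E.~Marcos, A.~Solotar and Y.~Volkov, \emph{Generating degrees for graded projective resolutions}, 2017. arXiv:1702.04575.

\bibitem[Wei94]{Wei94}
C.~Weibel, \emph{An introduction to homological algebra}, Cambridge Studies in Advanced Mathematics 38, Cambridge University Press, 1994.

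\end{thebibliography}
\end{document}
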